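\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}
\centerline{\LARGE{\bf Some Results On Domination In Point Visibility Graphs}}
\vskip 0.4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we disprove O'Rourke's conjecture that point visibility graphs have dominating sets of logarithmic size. We construct non-collinear sets of at most $n$ points whose visibility graphs have domination number at least $n^{1/5-\varepsilon}$, and we prove an upper bound of $O(n^{1/3})$. We also show that every graph can be extended in polynomial time to a point visibility graph in which each new vertex is adjacent to at most two old vertices. This leads to a proof that Dominating Set is NP-hard on point visibility graphs, which settles a problem left open by Himmel, Hoffmann, Kunz, Froese and Sorge.
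\end{abstract}

\section{Introduction}

Guarding is one of the oldest themes in the study of visibility. It asks for a few locations from which an entire scene can be seen. When the scene is a finite set of points that obstruct one another, this is the problem of finding a small dominating set in a visibility graph. Here, we study how large such a set may have to be, and how hard it is to find a smallest one.

\medskip\noindent
Let $P$ be a finite subset of the plane. A point of $P$ lying strictly between two other points $p$ and $p'$ of $P$ is a \emph{blocker} of the pair. Two distinct points with no blocker \emph{see} each other. Joining all such pairs gives the \emph{point visibility graph} (PVG) of $P$, and $P$ is a \emph{visibility embedding} of this graph. A point \emph{dominates} itself and the points that it sees. The smallest size of a dominating set of a graph $G$ is denoted by $\gamma(G)$. The PVG of a collinear set is a path, and we exclude this trivial case throughout. We write $\gamma(n)$ for the largest domination number of the PVG of a non-collinear set of at most $n$ points.

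\medskip\noindent
Abbott \cite{abbott} showed in 1974 that, for large $m$, the domination number of the $m\times m$ grid lies between $\log m/(2\log\log m)$ and $4\log m$. O'Rourke conjectured that a logarithmic upper bound holds in general, that is, $\gamma(n)=O(\log n)$ (see \cite[Conjecture 1]{himmel}). Himmel et al.\ \cite{himmel} proved that a PVG of minimum degree $\delta\ge2$ has a dominating set of size at most $\lfloor\delta/2\rfloor+1$. Combined with the bound $n(1+\ln(\delta+1))/(\delta+1)$ for arbitrary graphs \cite{as}, this gives $\gamma(n)=O(\sqrt{n\log n})$. To our knowledge, no better upper bound was known, and no lower bound better than Abbott's.

\medskip\noindent
Consider now the computational problem. Ghosh and Roy \cite{gr} turn an arbitrary graph into a PVG by placing its vertices in convex position and putting a blocker on every non-edge. In this way, they proved that Vertex Cover, Independent Set and Maximum Clique are NP-hard on PVGs. Himmel et al.\ \cite{himmel} used the same transformation for several other problems. They pointed out that it fails for Dominating Set, because each blocker sees every other point, and they left the complexity of that problem open.

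\medskip\noindent
Our approach is to continue the transformation of Ghosh and Roy, by hiding the blockers from the original points behind further blockers. The new blockers must be hidden as well, and the difficulty is to make this process close up on a small finite set. We achieve this with points of bounded height over a real number field. A small step towards a given point in the plane can be a large step in a conjugate copy of the plane, and we use the large step to keep the height from growing.

\medskip\noindent
In Sect.~2, we prove that $\gamma(n)=O(n^{1/3})$. In Sect.~3, we prove that $\gamma(n)\ge n^{1/5-\varepsilon}$ for every $\varepsilon>0$ and all large $n$. So the conjecture is false, and the true growth is polynomial. In Sect.~4, we give a version of the transformation in which every added point sees at most two original points. We deduce that Dominating Set on PVGs is NP-hard, W[2]-hard, and NP-hard to approximate within a logarithmic factor. In Sect.~5, we show by an independent elementary argument that the conjecture fails even for points with integer coordinates. Sect.~6 lists the questions that remain.

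\medskip\noindent
Some of our tools come from other problems. Alon, Ruzsa and Solymosi \cite{ars} and Roche-Newton and Warren \cite{rw} constructed point sets that are covered by few lines through each of several centres, the latter using rational points of bounded height. This gives the centres small degree, but it does not prevent one point from seeing all of them. Lifting points over a finite field to short lattice vectors, as in Lemma \ref{lift}, is an idea of B\'ar\'any, Harcos, Pach and Tardos \cite{bhpt}. Number fields of large degree underlie the recent disproof of the unit distance conjecture (see \cite{unit}) and Pohoata's construction for the minimal distance problem \cite{pohoata}.

\section{Properties of dominating sets}

In this section, $P$ is a non-collinear set of $n$ points. We begin with a known property, which shows that a set that is hard to dominate cannot be covered by few lines.

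\begin{lemma}[\cite{kpw,gr}]\label{line}
For every line $\ell$, some point of $P$ sees all points of $P\cap\ell$.
\end{lemma}
\begin{proof}
Take a point of $P\setminus\ell$ nearest to $\ell$. A blocker between it and a point of $\ell$ would be a nearer point of $P\setminus\ell$.
\end{proof}

\noindent We also need the following theorem of Szemer\'edi and Trotter \cite{st}.

\begin{theorem}\label{szt}
Any $a$ points and $b$ lines in the plane have $O((ab)^{2/3}+a+b)$ incidences. For $j\ge2$, the number of lines containing at least $j$ of $n$ given points is $O(n^2/j^3+n/j)$.
\end{theorem}

\begin{lemma}\label{greedy}
There is an absolute constant $A$ such that, for every set $T\subseteq P$ of $t\ge1$ points, some point of $P$ dominates at least $t^{3/2}/(A\sqrt n)$ points of $T$.
\end{lemma}
\begin{proof}
Let $A\ge8$ be large, and put $k=A\sqrt{n/t}$. Suppose that every point of $P$ dominates fewer than $t/k$ points of $T$. Then $t/k>1$, and so $n>A$. The degrees of the points of $T$ sum to less than $nt/k$. By Lemma \ref{line}, every line contains fewer than $t/k$ points of $T$. There are $t(n-1)\ge nt/2$ ordered pairs $(s,p)$ with $s\in T$ and $p\in P\setminus\{s\}$. We count them according to the number of points of $P$ on the line $sp$.

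Consider the lines with at most $k/4$ points. Every line joining $s$ to another point of $P$ contains a neighbour of $s$. So these lines account for at most $(k/4)(nt/k)=nt/4$ pairs.

Consider the lines with at least $2\sqrt n$ points, in any order. The $i$th of them has at most $i-1$ points on earlier ones. There are at most $\sqrt n$ such lines, since otherwise each of the first $\lfloor\sqrt n\rfloor+1$ would contribute at least $\sqrt n$ new points. Hence at least half of the points on each line are new, and the sizes of these lines sum to at most $2n$. They account for at most $2nt/k\le 2nt/A$ pairs.

Every other line has between $j$ and $2j$ points for some $j=2^ik/4<2\sqrt n$ with $i\ge0$. By Theorem \ref{szt}, there are $O(n^2/j^3)$ such lines for a given $j$, and they have $O(t^{2/3}n^{4/3}/j^2+t+n^2/j^3)$ incidences with $T$. Each incidence gives at most $2j$ pairs. Summing over $j$, we obtain
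\[
O\big(t^{2/3}n^{4/3}/k+t\sqrt n+n^2/k^2\big)=nt\cdot O\big(1/A+1/\sqrt n+1/A^2\big)
\]
pairs. The total is at most $nt/4+O(nt/\sqrt A)$, which is less than $nt/2$ for large $A$, a contradiction.
\end{proof}

\begin{theorem}\label{upper}
We have $\gamma(n)=O(n^{1/3})$.
\end{theorem}
\begin{proof}
Repeatedly choose a point that dominates as many undominated points as possible. By Lemma \ref{greedy}, for any $t\le n$ the number of undominated points stays in $[t,2t)$ for $O(\sqrt{n/t})$ steps. Summing over $t=2^in^{1/3}$ with $i\ge0$, we see that fewer than $n^{1/3}$ points are undominated after $O(n^{1/3})$ steps. Add all of them to the dominating set.
\end{proof}

\section{Point visibility graphs with large domination number}

Fix a totally real number field $K\subset\R$ of degree $d\ge2$. Let $\OK$ be its ring of integers, with a $\Z$-basis $\omega_1,\dots,\omega_d$. The reader may keep in mind $K=\Q(\sqrt2)$, which already gives a polynomial bound. For a number or vector $x$ over $K$, let $x^{(1)}=x,x^{(2)},\dots,x^{(d)}$ be its images under the $d$ real embeddings of $K$. All constants in this section, including implied ones, may depend on $K$. We use the following standard facts \cite{lang}.
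\begin{enumerate}
\item[(F1)] The map $x\mapsto(x^{(1)},\dots,x^{(d)})$ identifies $\OK$ with a lattice of full rank in $\R^d$. In the same way, $\OK^3$ is a lattice of full rank in $(\R^3)^d$.
\item[(F2)] There is a constant $c_1\ge1$ such that, for any positive reals $r_1,\dots,r_d$ with geometric mean $r$, some unit $u\in\OK$ satisfies $r/c_1\le|u^{(i)}|r_i\le c_1r$ for all $i$. This holds because, by Dirichlet's unit theorem, the vectors $(\log|u^{(i)}|)_i$ form a lattice of full rank in the hyperplane of coordinate sum zero.
\item[(F3)] Every nonzero element $x$ of a prime ideal $\pp$ satisfies $\prod_i|x^{(i)}|\ge|\OK/\pp|$. By the prime ideal theorem, for every large $y$ there is a prime ideal with $y\le|\OK/\pp|\le2y$.
\end{enumerate}

\noindent
Let $V$ be the set of vectors $q=(q_1,q_2,q_3)\in\OK^3$ with $q_3>0$. For $q\in V$, define its \emph{point} and its \emph{height} by
\[
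\pi(q)=(q_1/q_3,\;q_2/q_3),\qquad F(q)=\prod_{i=1}^d\|q^{(i)}\|,
\]
where $\|\cdot\|$ is the Euclidean norm. For $q,s\in V$ and $t>0$, we have
\begin{equation}\label{between}
\pi(q+ts)=\frac{q_3\,\pi(q)+ts_3\,\pi(s)}{q_3+ts_3}.
\end{equation}
So, if $\pi(q)\ne\pi(s)$, distinct positive values of $t$ give distinct points strictly between $\pi(q)$ and $\pi(s)$. Our point sets are
\[
P(H)=\{\pi(q): q\in V,\ F(q)\le H\},\qquad H\ge1.
\]
Let $B(X)$ be the set of $q\in\OK^3$ with $\|q^{(i)}\|\le X$ for all $i$. By (F1), $|B(X)|=\Theta(X^{3d})$ for $X\ge1$.

\begin{lemma}\label{count}
Every point of $P(H)$ equals $\pi(q)$ for some $q\in V\cap B(c_1H^{1/d})$ with $F(q)\le H$. In particular, $|P(H)|=O(H^3)$.
\end{lemma}
\begin{proof}
Let $q\in V$ have height at most $H$. Apply (F2) with $r_i=\|q^{(i)}\|$, and choose the sign of the unit $u$ so that $u>0$. Then $uq\in V\cap B(c_1H^{1/d})$, and $uq$ has the same point and height as $q$.
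\end{proof}

\noindent
For a positive integer $w$, a \emph{$w$-grid} is a set of $w^d$ numbers of the form
\[
\{t_0+u(a_1\omega_1+\dots+a_d\omega_d): a_1,\dots,a_d\in\{0,\dots,w-1\}\},
\]
where $t_0\in\OK$ and $u$ is a unit. Only $w=1$ is needed in this section. Larger grids are used in Sect.~4.

\begin{lemma}\label{box}
There is a constant $c_2$ with the following property. If the lengths of bounded open intervals $I_1,\dots,I_d$ have product at least $c_2w^d$, then there is a $w$-grid whose elements $t$ all satisfy $t^{(i)}\in I_i$ for every $i$.
\end{lemma}
\begin{proof}
By (F2), there is a unit $v$ such that each interval $v^{(i)}I_i$ has length at least $c_2^{1/d}w/c_1$. By (F1), some $t_1\in\OK$ lies within distance $O(1)$ of the centre of the box $\prod_i v^{(i)}I_i$. All numbers $t_1+\sum_ja_j\omega_j$ with $0\le a_j<w$ lie within distance $O(w)$ of this centre. So they lie in the box if $c_2$ is large. Multiplying them by $v^{-1}$ gives the required grid.
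\end{proof}

\noindent
Let $0<\eta\le1$. We call $q,s\in V$ \emph{$\eta$-oblique} if
\[
|\langle q^{(i)},s^{(i)}\rangle|\ge\eta\,\|q^{(i)}\|\,\|s^{(i)}\|\quad\text{for at least one } i\ge2.
\]
The next lemma is our source of blockers. It applies to every point of $P(H)$, including those of the largest height.

\begin{lemma}\label{key}
There is a constant $c_3\ge1$ with the following property. Let $q,s\in V$ be $\eta$-oblique, with $\pi(q)\ne\pi(s)$, and suppose that
\[
F(q)\le H\qquad\text{and}\qquad c_3\,w^d\eta^{-(d+1)}F(s)\le H.
\]
Then there is a $w$-grid such that, for each of its elements $t$, the point $\pi(q+ts)$ belongs to $P(H)$ and lies strictly between $\pi(q)$ and $\pi(s)$.
\end{lemma}
\begin{proof}
Put $\beta=\eta/\sqrt{d+1}$. Let $R_i=\|q^{(i)}\|$ for $i\ge2$, and let $R_1=H/(R_2\cdots R_d)$, so that $R_1\ge\|q\|$. For $i\ge2$, let $\theta_i$ be the angle between $q^{(i)}$ and $s^{(i)}$, and let $\tau_i=-\langle q^{(i)},s^{(i)}\rangle/\|s^{(i)}\|^2$. Consider the intervals
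\[
I_1=\Big(0,\ \frac{\beta^2R_1}{\|s\|}\Big),\qquad
I_i=\Big(\tau_i-\frac{\beta R_i}{\|s^{(i)}\|},\ \tau_i+\frac{\beta R_i}{\|s^{(i)}\|}\Big)\quad(i\ge2).
\]
The product of their lengths is $2^{d-1}\beta^{d+1}H/F(s)$, which is at least $c_2w^d$ if $c_3$ is large. Let $t$ be any element of the grid given by Lemma \ref{box}.

Since $t\in I_1$, we have $t>0$, $q+ts\in V$ and $\|q+ts\|\le R_1(1+\beta^2)$. For $i\ge2$, the vector $q^{(i)}+\tau_is^{(i)}$ is orthogonal to $s^{(i)}$ and has length $R_i\sin\theta_i$. So
\[
\|q^{(i)}+t^{(i)}s^{(i)}\|^2=R_i^2\sin^2\theta_i+(t^{(i)}-\tau_i)^2\|s^{(i)}\|^2\le R_i^2(1-\cos^2\theta_i+\beta^2).
\]
By obliqueness, $\sum_{i\ge2}\cos^2\theta_i\ge\eta^2$. Using $1+x\le e^x$, we obtain
\[
F(q+ts)^2\le H^2(1+\beta^2)^2\prod_{i\ge2}(1-\cos^2\theta_i+\beta^2)\le H^2e^{(d+1)\beta^2-\eta^2}=H^2 .
\]
Hence $\pi(q+ts)\in P(H)$, and (\ref{between}) completes the proof.
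\end{proof}

\noindent
It remains to find many vectors $s$ of small height such that every $q$ is oblique to almost all of them. In view of Lemma \ref{line}, only a small fraction of their points may lie on any one line.

\begin{lemma}\label{lift}
Let $\pp$ be a nonzero prime ideal with $k=|\OK/\pp|$ sufficiently large. There are $X=O(k^{2/(3d)})$ and a set $S\subseteq V\cap B(X)$ of $k^2$ vectors such that their points are distinct and at most $k$ of these points lie on any line.
\end{lemma}
\begin{proof}
Let $\mathbb F=\OK/\pp$, and choose $X=\Theta(k^{2/(3d)})$ with $|B(X/2)|>k^2$. For $(a,b)\in\mathbb F^2$, let $L$ be the subspace of $\mathbb F^3$ spanned by $(a,b,1)$. Since $|\mathbb F^3/L|=k^2$, two vectors of $B(X/2)$ have the same image in $\mathbb F^3/L$. Their difference $s$ is a nonzero vector of $B(X)$ whose reduction modulo $\pp$ lies in $L$.

Every coordinate $x$ of $s$ satisfies $\prod_i|x^{(i)}|\le X^d<k$. By (F3), no nonzero coordinate of $s$ belongs to $\pp$. So $s$ reduces to a nonzero multiple of $(a,b,1)$. In particular $s_3\ne0$, and after a change of sign $s\in V$.

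Let $S$ consist of one such vector for each $(a,b)$. Proportional vectors have cross product zero, and vectors with collinear points have determinant zero. Both equations persist modulo $\pp$. So the points of the vectors of $S$ are distinct, and collinear points correspond to collinear pairs $(a,b)$. A line of $\mathbb F^2$ has $k$ points.
\end{proof}

\begin{lemma}\label{few}
Let $k$ and $S$ be as in Lemma \ref{lift}, and let $\eta=k^{-1/(d-1)}$. Every $q\in V$ is $\eta$-oblique to all but $O(k)$ vectors of $S$.
\end{lemma}
\begin{proof}
The vectors of $S$ that are not $\eta$-oblique to $q$ are lattice points of the convex body
\[
D=\big\{(y_1,\dots,y_d)\in(\R^3)^d:\ \|y_i\|\le X\text{ for all }i,\ \ |\langle y_i,q^{(i)}\rangle|\le\eta X\|q^{(i)}\|\text{ for }i\ge2\big\}.
\]
Its volume is at most $(2X)^{3d}\eta^{d-1}=O(k)$. If the points of these vectors are collinear, there are at most $k$ of them.

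Otherwise, three of these vectors, say $s$, $s'$ and $s''$, are linearly independent over $K$. The $3d$ lattice vectors $\omega_js$, $\omega_js'$, $\omega_js''$ are then independent over $\Z$, and so they span $(\R^3)^d$. They lie in $cD$, where $c=1+\max_{i,j}|\omega_j^{(i)}|$. As $cD$ also contains the origin, its lattice points do not lie in a hyperplane. Let $N$ be their number. Start with a full-dimensional simplex on $3d+1$ of them, and insert the others one at a time. Each insertion increases the number of simplices, so we obtain a triangulation of their convex hull with at least $N-3d$ simplices. Each simplex has lattice vertices, and so its volume is at least a positive constant. Hence $N=O(\operatorname{vol}(cD)+1)=O(k)$, which is Blichfeldt's classical bound. Since $D\subseteq cD$, the lemma follows.
\end{proof}

\begin{theorem}\label{lower}
For every $\varepsilon>0$ and all sufficiently large $n$, we have $\gamma(n)\ge n^{1/5-\varepsilon}$.
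\end{theorem}
\begin{proof}
Take $k$, $X$, $S$ and $\eta$ as in Lemmas \ref{lift} and \ref{few}, and put $H=c_3\eta^{-(d+1)}X^d$. Every $s\in S$ has $F(s)\le X^d\le H$. So $P(H)$ contains $\pi(S)$, and it is not collinear. By Lemma \ref{count},
\[
|P(H)|=O\big(k^{2+3(d+1)/(d-1)}\big)=O\big(k^{(5d+1)/(d-1)}\big).
\]
Consider any point $\pi(q)$ of $P(H)$, where $F(q)\le H$. By Lemma \ref{key} with $w=1$, it does not see $\pi(s)$ for any $s\in S$ that is $\eta$-oblique to $q$. By Lemma \ref{few}, it dominates only $O(k)$ of the $k^2$ points of $\pi(S)$. So every dominating set has $\Omega(k)$ points.

For large $n$, (F3) allows us to choose $k=\Theta(n^{(d-1)/(5d+1)})$ such that $|P(H)|\le n$. Hence $\gamma(n)=\Omega(n^{(d-1)/(5d+1)})$. The exponent tends to $1/5$ as $d$ grows. Totally real fields of arbitrarily large degree exist, for example the maximal real subfields of cyclotomic fields.
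\end{proof}

\begin{corollary}
O'Rourke's conjecture is false.
\end{corollary}

\section{Computational complexity of the domination problem}

In this section, we return to the transformation of Ghosh and Roy \cite{gr}. Let $G$ be any graph with vertices $v_1,\dots,v_m$, where $m\ge3$. We place $v_a$ at the point $p_a=(a,a^2)=\pi(s_a)$, where $s_a=(a,a^2,1)$. These \emph{original points} are in strictly convex position, and $\|s_a\|\le2m^2$.

\medskip\noindent
The blockers come from two fields, $\Q(\sqrt2)$ and $\Q(\sqrt3)$. One field would be enough to hide them from the original points. The second makes the blockers themselves easy to dominate. Put
\[
\eta=1/(24m^6),\qquad w=m^2,\qquad H=Cm^{26},
\]
where $C$ is a fixed integer that is at least $4\cdot24^3c_3$ for both fields. In either field $F(s_a)\le4m^4$, and so $c_3w^2\eta^{-3}F(s_a)\le H$.

\medskip\noindent
For $r\in\{2,3\}$, let $Q_r$ be the set $P(H)\setminus\Q^2$ formed over the field $\Q(\sqrt r)$. The sets $Q_2$ and $Q_3$ are disjoint, and they contain no original point. The point $z_r=(\sqrt r,0)$ belongs to $Q_r$, as $(\sqrt r,0,1)$ has height $r+1$. We have the following lemma on these sets.

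\begin{lemma}\label{robust}
Let $p\in Q_r$. For all but at most two indices $a$, at least $w$ points of $Q_r$ lie strictly between $p$ and $p_a$.
\end{lemma}
\begin{proof}
Let $K=\Q(\sqrt r)$, and write $p=\pi(q)$ with $F(q)\le H$. Note that $s_a^{(2)}=s_a$. Suppose that three of the vectors $s_a$ are not $\eta$-oblique to $q$. Write them in an orthonormal basis whose first vector is parallel to $q^{(2)}$. Their first coordinates are less than $2m^2\eta$ in absolute value. Expanding along these coordinates shows that their determinant is less than $3\eta(2m^2)^3=1$ in absolute value. But this determinant is a nonzero integer. So all but at most two of the vectors $s_a$ are $\eta$-oblique to $q$.

For each oblique $s_a$, Lemma \ref{key} gives $w^2$ points $\pi(q+ts_a)$ of $P(H)$ between $p$ and $p_a$, where $t$ ranges over a $w$-grid. We show that at most $w$ of them are rational. Suppose that $t_1$ gives a rational point. Then $q+t_1s_a=\lambda y$, where $\lambda\in K$ is nonzero and $y\in\Q^3$ is independent of $s_a$. For any $t$, we have
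\[
q+ts_a=\lambda\Big(y+\frac{t-t_1}{\lambda}\,s_a\Big).
\]
A rational vector in the span of $y$ and $s_a$ is a rational combination of them. So $t$ gives a rational point only if $t\in t_1+\lambda\Q$. This set is a line in the two-dimensional $\Q$-vector space $K$, and it contains at most $w$ elements of a $w$-grid. At least $w^2-w\ge w$ points remain.
\end{proof}

\noindent
Call a line \emph{forbidden} if it is the $x$-axis, or the line $p_ap_b$ for an edge $v_av_b$ of $G$. There are at most $\binom m2+1<w$ forbidden lines. Let $P_G$ consist of the original points, the points $z_2$ and $z_3$, and all points of $Q_2\cup Q_3$ that lie on no forbidden line. The points of $P_G$ that are not original are called \emph{new}. Every line $p_ap_b$ meets the $x$-axis in a rational point, and so it avoids $z_2$ and $z_3$. Thus the $x$-axis is the only forbidden line containing a new point.

\begin{lemma}\label{induced}
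In $P_G$, the points $p_a$ and $p_b$ see each other if and only if $v_av_b$ is an edge of $G$. Every new point sees at most two original points.
\end{lemma}
\begin{proof}
If $v_av_b$ is an edge, the line $p_ap_b$ contains no new point and no third original point. So $p_a$ sees $p_b$.

Observe that among any $w$ points of $Q_2\cup Q_3$ on a line that is not forbidden, at least one belongs to $P_G$, since each forbidden line contains at most one of them. If $v_av_b$ is not an edge, the line $p_ap_b$ is not forbidden. For $j=1,\dots,w$, the vector $s_a+j\sqrt2\,s_b$ has height at most $(6m^4)^2\le H$, and its point divides the segment $p_ap_b$ in an irrational ratio. These $w$ points belong to $Q_2$. So one of them is a blocker of $p_a$ and $p_b$ in $P_G$.

Finally, let $p$ be a new point. No line $pp_a$ is forbidden, because it contains a new point and is not the $x$-axis. By Lemma \ref{robust} and the observation above, $p$ and $p_a$ have a blocker in $P_G$ for all but at most two indices $a$.
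\end{proof}

\begin{lemma}\label{two}
The points $z_2$ and $z_3$ together dominate all new points of $P_G$.
\end{lemma}
\begin{proof}
Let $p\ne z_2$ be a new point in $Q_2$, and let $\ell$ be the line through $p$ and $z_3$. Since $p$ is not on the $x$-axis, $\ell$ meets the $x$-axis only in $z_3$. As $\sqrt3\notin\Q(\sqrt2)$, the line $\ell$ cannot contain two points with coordinates in $\Q(\sqrt2)$.

So any blocker of $p$ and $z_3$ belongs to $Q_3$. If there is one, then $\ell$ contains two points of $Q_3$, and it has an equation with coefficients in $\Q(\sqrt3)$. Apply to $p$ the automorphism of $\Q(\sqrt2,\sqrt3)$ that fixes $\sqrt3$ and changes the sign of $\sqrt2$. The image lies on $\ell$ and has coordinates in $\Q(\sqrt2)$. It differs from $p$ because $p$ is not rational, a contradiction. Hence $z_3$ sees $p$. In the same way, $z_2$ sees every new point in $Q_3$ other than $z_3$.
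\end{proof}

\begin{theorem}\label{embed}
Given a graph $G$ with at least three vertices, a non-collinear point set and its PVG $G'$ can be constructed in polynomial time such that
\begin{enumerate}
\item[(i)] $G$ is an induced subgraph of $G'$,
\item[(ii)] every vertex of $G'$ outside $G$ has at most two neighbours in $G$, and
\item[(iii)] some two vertices of $G'$ dominate all vertices outside $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G'$ be the PVG of $P_G$. The three properties follow from Lemmas \ref{induced} and \ref{two}. For $r\in\{2,3\}$, the ring of integers of $\Q(\sqrt r)$ is $\Z[\sqrt r]$. By Lemma \ref{count}, we can list $Q_r$ by examining the $O(H^3)$ vectors whose coordinates have the form $x+y\sqrt r$, with integers $|x|,|y|\le c_1\sqrt H$. Tests of height, equality, collinearity and betweenness are exact computations in the fixed field $\Q(\sqrt2,\sqrt3)$ on numbers of $O(\log m)$ bits. Since $H$ is polynomial in $m$, so is the running time.
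\end{proof}

\noindent
The bound in (ii) cannot be lowered to one. Indeed, by Lemma \ref{line}, any two vertices of an edgeless graph $G$ must have a common neighbour outside $G$.

\begin{lemma}\label{reduce}
Given a graph $G_0$, a PVG $G'$ with $\gamma(G_0)\le\gamma(G')\le\gamma(G_0)+2$ can be constructed in polynomial time. Moreover, any dominating set of $G'$ can be converted in polynomial time into a dominating set of $G_0$ that is no larger.
\end{lemma}
\begin{proof}
Let $U$ be the vertex set of $G_0$, and let $N=|U|$. For each $v\in U$, add $2N+5$ \emph{copies} of $v$, each adjacent exactly to $v$ and to the neighbours of $v$ in $G_0$. Call the resulting graph $G$, and let $G'$ be given by Theorem \ref{embed}. A dominating set of $G_0$ also dominates $G$. So (i) and (iii) give $\gamma(G')\le\gamma(G_0)+2$.

Let $D$ be a dominating set of $G'$. If $|D|>N$, return $U$. Otherwise, return $D\cap U$. Suppose that $D\cap U$ fails to dominate a vertex $v$ of $G_0$. Then all $2N+5$ copies of $v$ are dominated by $D\setminus U$. The copies are pairwise non-adjacent, and so by (ii) each vertex of $D\setminus U$ dominates at most two of them. This is impossible, as $|D|\le N$.
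\end{proof}

\noindent
On general graphs with $N$ vertices, Dominating Set is NP-hard \cite{gj}, and it is W[2]-hard when parameterized by the size of the solution \cite{df}. By its standard equivalence with Set Cover, it is also NP-hard to approximate within a factor $c_0\log N$ for some constant $c_0>0$ \cite{rs}.

\begin{theorem}\label{hard}
On point visibility graphs with $n$ vertices, Dominating Set is NP-hard, W[2]-hard with respect to the size of the solution, and NP-hard to approximate within a factor $c\log n$ for some constant $c>0$. This holds even if a visibility embedding with coordinates in $\Q(\sqrt2,\sqrt3)$ is given.
\end{theorem}
\begin{proof}
Given a graph $G_0$ on $N$ vertices and an integer $k$, apply Lemma \ref{reduce} to the disjoint union of three copies of $G_0$. Then $3\gamma(G_0)\le\gamma(G')\le3\gamma(G_0)+2$. So $\gamma(G_0)\le k$ if and only if $\gamma(G')\le3k+2$. This proves the first two claims.

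For the third claim, apply Lemma \ref{reduce} to $G_0$ itself. Then $\gamma(G')\le3\gamma(G_0)$ and $\log n=O(\log N)$. An approximation within $c\log n$ for $G'$ gives one within $3c\log n$ for $G_0$, and this factor is at most $c_0\log N$ if $c$ is small.
\end{proof}

\noindent
The greedy algorithm achieves a factor $1+\ln n$ on every graph. So the last bound is tight up to the constant.

\section{Integer point visibility graphs}

The point sets above have irrational coordinates. In this section, we show that the conjecture also fails for subsets of $\Z^2$. Division by a small prime now takes the place of the step in a conjugate plane.

\medskip\noindent
Let $r\ge1$, let $\Pi$ be the set of the first $2r$ primes, and let $M$ be their product. Call a vector of three positive integers \emph{admissible} if
\begin{enumerate}
\item every prime of $\Pi$ divides at least one of its coordinates,
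\item at least $r$ primes of $\Pi$ each divide at least two of its coordinates, and
\item the sum of its coordinates is at most $6M^2$.
\end{enumerate}
Let $P$ be the set of points $\pi(q)$ with $q$ admissible. Then $P\subset\Q^2$ and $|P|\le216M^6$.

\medskip\noindent
For a map $f:\Pi\to\{1,2,3\}$, let $s_f$ be the vector whose $i$th coordinate is the product of the primes $\rho\in\Pi$ with $f(\rho)\ne i$. Thus $\rho$ divides every coordinate of $s_f$ except coordinate $f(\rho)$. The vectors $s_f$ are admissible, distinct and primitive, and so they give $9^r$ distinct points of $P$. The constant maps give the independent vectors $(1,M,M)$, $(M,1,M)$ and $(M,M,1)$. So $P$ is not collinear.

\begin{lemma}\label{integer}
Every point of $P$ sees at most $6^r+3^r$ of the points $\pi(s_f)$.
\end{lemma}
\begin{proof}
Let $q$ be admissible. Fix a set $J\subset\Pi$ of $r$ primes, each dividing at least two coordinates of $q$. For $\rho\in J$, choose an index $g(\rho)$ such that $\rho$ divides the other two coordinates of $q$. For $\rho\in\Pi\setminus J$, choose an index $g(\rho)$ such that $\rho$ divides that coordinate of $q$. Exactly $6^r$ maps $f$ differ from $g$ everywhere on $J$, and exactly $3^r$ maps agree with $g$ everywhere on $\Pi\setminus J$.

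Let $f$ be any other map, write $s=s_f$, and assume that $\pi(s)\ne\pi(q)$. There are $\rho\in J$ with $i:=f(\rho)=g(\rho)$ and $\rho'\in\Pi\setminus J$ with $j:=f(\rho')\ne g(\rho')$. Since $\rho\nmid s_i$ and $\rho'\nmid s_j$, the Chinese remainder theorem gives an integer $t$ with $1\le t\le\rho M$ such that
\[
\rho^2\mid q_i+ts_i,\qquad \rho'\mid q_j+ts_j,\qquad \frac{M}{\rho\rho'}\ \Big|\ t .
\]
The prime $\rho$ divides the coordinates of both $q$ and $s$ other than the $i$th. So $b=(q+ts)/\rho$ is a vector of positive integers.

The prime $\rho$ divides $b_i$. The prime $\rho'$ divides $b_j$, and it also divides coordinate $g(\rho')$ of $b$, as it divides that coordinate of both $q$ and $s$. Every other prime of $\Pi$ divides the same coordinates of $b$ as of $q$. In particular, each of the $r$ primes of $(J\setminus\{\rho\})\cup\{\rho'\}$ divides at least two coordinates of $b$. The coordinates of $b$ sum to at most $6M^2/\rho+M\cdot3M\le6M^2$. Hence $b$ is admissible, and by (\ref{between}) the point $\pi(b)$ is a blocker of $\pi(q)$ and $\pi(s)$.
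\end{proof}

\begin{theorem}\label{integerlower}
There is a constant $c>0$ such that, for all large $n$, the PVG of some non-collinear set of at most $n$ points of $\Z^2$ has domination number at least $n^{c/\log\log n}$.
\end{theorem}
\begin{proof}
By Lemma \ref{integer}, every dominating set of the PVG of $P$ has at least $9^r/(6^r+3^r+1)\ge\frac12(3/2)^r$ points. By Chebyshev's bounds on primes, $\log M=O(r\log r)$. So we can choose $r=\Theta(\log n/\log\log n)$ with $216M^6\le n$. Multiplying $P$ by a common denominator gives a subset of $\Z^2$ with the same PVG.
\end{proof}

\section{Concluding remarks}

We have shown that $n^{1/5-o(1)}\le\gamma(n)\le O(n^{1/3})$. This settles O'Rourke's conjecture, but we have not determined the exact exponent. For integer points, Theorem \ref{integerlower} exceeds every power of $\log n$, and we do not know whether a polynomial lower bound holds.

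\medskip\noindent
Theorem \ref{hard} settles the complexity of Dominating Set on the class of point visibility graphs. Its embeddings use irrational coordinates, and it remains open whether the problem is NP-hard when an embedding with integer coordinates is given. Finally, Theorem \ref{embed} may be useful for other graph problems on which the transformation of Ghosh and Roy fails because its blockers are adjacent to all vertices.

\begin{thebibliography}{99}

\bibitem{abbott} H.~L. Abbott. Some results in combinatorial geometry. \emph{Discrete Mathematics}, 9:199--204, 1974.

\bibitem{unit} N.~Alon, T.~F. Bloom, W.~T. Gowers, D.~Litt, W.~Sawin, A.~Shankar, J.~Tsimerman, V.~Wang, and M.~M. Wood. Remarks on the disproof of the unit distance conjecture. arXiv:2605.20695, 2026.

\bibitem{ars} N.~Alon, I.~Ruzsa, and J.~Solymosi. Sums, products and ratios along the edges of a graph. arXiv:1802.06405, 2018.

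\bibitem{as} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{bhpt} I.~B\'ar\'any, G.~Harcos, J.~Pach, and G.~Tardos. Covering lattice points by subspaces. \emph{Periodica Mathematica Hungarica}, 43:93--103, 2001.

\bibitem{df} R.~G. Downey and M.~R. Fellows. \emph{Fundamentals of Parameterized Complexity}. Springer, 2013.

\bibitem{gj} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{gr} S.~K. Ghosh and B.~Roy. Some results on point visibility graphs. \emph{Theoretical Computer Science}, 575:17--32, 2015. arXiv:1209.2308.

\bibitem{himmel} A.-S. Himmel, C.~Hoffmann, P.~Kunz, V.~Froese, and M.~Sorge. Computational complexity aspects of point visibility graphs. arXiv:1711.01811, 2017.

\bibitem{kpw} J.~K\'ara, A.~P\'or, and D.~R. Wood. On the chromatic number of the visibility graph of a set of points in the plane. \emph{Discrete \& Computational Geometry}, 34:497--506, 2005.

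\bibitem{lang} S.~Lang. \emph{Algebraic Number Theory}. Springer, second edition, 1994.

\bibitem{pohoata} C.~Pohoata. The sharp exponent for the minimal distance problem. arXiv:2607.20422, 2026.

\bibitem{rs} R.~Raz and S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. In \emph{Proceedings of the 29th ACM Symposium on Theory of Computing}, pages 475--484, 1997.

\bibitem{rw} O.~Roche-Newton and A.~Warren. Improved bounds for pencils of lines. arXiv:1805.09188, 2018.

\bibitem{st} E.~Szemer\'edi and W.~T. Trotter. Extremal problems in discrete geometry. \emph{Combinatorica}, 3:381--392, 1983.

\end{thebibliography}
\end{document}
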